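# Lattès maps on $\mathbf P^2$ without the classification of crystallographic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rong proved that every Lattès map on $\mathbf P^2$ has an iterate which either is a square map of a one-dimensional Lattès map or preserves the web of a smooth cubic. His proof quotes the classification of crystallographic groups with quotient $\mathbf P^2$ and then enumerates 64 types of affine maps. We give a short, self-contained proof that uses neither. The only case distinction is whether the deck group contains two reflections of the same order with orthogonal mirrors.

## 1. Introduction

A holomorphic map $f:\mathbf P^k\to\mathbf P^k$ of algebraic degree $d\ge2$ is a *Lattès map* if
$$f\circ\Psi=\Psi\circ L$$
for some $k$-dimensional complex torus $T$, affine map $L:T\to T$, and surjective holomorphic map $\Psi:T\to\mathbf P^k$. We do not assume that $\Psi$ is finite or Galois.

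A map $f$ of $\mathbf P^2$ is a *square map* of $g:\mathbf P^1\to\mathbf P^1$ if $f\circ\pi=\pi\circ(g,g)$ for some surjective holomorphic map $\pi:\mathbf P^1\times\mathbf P^1\to\mathbf P^2$. It *preserves the web* of a curve $C$ in the dual plane $\check{\mathbf P}^2$ if it maps every line belonging to $C$ onto a line belonging to $C$.

**Theorem.** *Let $f$ be a Lattès map on $\mathbf P^2$. Then either*

1. *some iterate $f^n$ is a square map of a Lattès map on $\mathbf P^1$, or*
2. *$f$ preserves the web of a smooth cubic.*

This is the main theorem of Rong [R, Theorem 1.1], except that Rong also allows an iterate in (2).

### Previous work

Rong takes $\Psi$ to be the quotient by a finite group and quotes the theorem of Kaneko, Tokunaga and Yoshida [KTY] that there are six types of complex crystallographic groups with quotient $\mathbf P^2$. That theorem builds on the classification of crystallographic reflection groups in dimension two [TY]. For the six types, Rong lists $6+6+8+8+12+24=64$ forms of the map $L$ and computes their powers. He obtains the exponents $1,2,3$ in case (1) and $1,2,3,6$ in case (2).

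Auffarth, Lucchini Arteche and Quezada [AL, ALQ] later classified the smooth quotients of abelian surfaces by groups fixing the origin. This is a second route to the list of groups, and it goes case by case through the Shephard–Todd classification. I know of no earlier proof of the Theorem that avoids the list.

### What is new

The proof in §§2–4 uses no classification of groups, lattices or affine maps. It has three steps.

* The deck group is irreducible, by Bézout's theorem. It contains a reflection of order two, because the canonical class of $\mathbf P^2$ has odd degree (§2).
* Two reflections of the same order with orthogonal mirrors produce the map $\pi$ directly (§3).
* If there is no such pair, a trace computation forces the symmetric group $S_3$, and this produces the cubic (§4).

The only tools are textbook facts, chiefly the $\partial\bar\partial$-lemma, the Hurwitz formula, Schur's lemma and the group law on a cubic. The proof includes the reduction to a Galois cover, and it shows that no iterate is needed in (2). Section 5 is not needed for the Theorem. It recovers Rong's bound $n\le3$ in (1), again without the list.

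Several ingredients are known, and are reproved here. Lemma 1 and the use of the Green current in its proof go back to Berteloot and Loeb [BL]; see Milnor [M] for dimension one. Irreducibility and the root sublattice of §4 appear in [AL] for groups fixing the origin. Iterates with scalar linear part appear in [R] and [FP]. The description of the cubic web by the group law is classical; see [DJ].

## 2. The deck group

Let $V\cong\mathbf C^2$ be the universal cover of $T$. Let $\psi:V\to\mathbf P^2$ be the lift of $\Psi$, and let $\ell$ be an affine lift of $L$, with linear part $A$. Thus $f\psi=\psi\ell$.

**Lemma 1.** *There are a Hermitian inner product on $V$ and a group $\Gamma$ of complex affine isometries with the following properties.*

(a) *The translations in $\Gamma$ form a lattice $\Lambda$, the group $G$ of linear parts of $\Gamma$ is finite, and $\psi$ induces an isomorphism $V/\Gamma\cong\mathbf P^2$.*

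(b) *$A/\sqrt d$ is unitary and $\ell\,\Gamma\ell^{-1}\subset\Gamma$. In particular $A\Lambda\subset\Lambda$ and $AGA^{-1}=G$.*

*Proof.* Let $\omega_{FS}$ be the Fubini–Study form. The form $\Psi^*\omega_{FS}$ is semipositive, and it is positive somewhere because $\Psi$ is onto. Its average $\omega$ over the translations of $T$ is therefore a constant positive form. This is our inner product. By the $\partial\bar\partial$-lemma,
$$\Psi^*\omega_{FS}=\omega+i\partial\bar\partial u$$
with $u$ smooth on $T$. Since $\omega$ has positive integral on every curve, $\Psi$ contracts no curve, so it is finite.

The constant forms $L^*\omega$ and $d\cdot\omega$ are cohomologous, hence equal. So $A/\sqrt d$ is unitary. As $u$ is bounded, we have on $V$, in the sense of currents,
$$d^{-n}\,\psi^*(f^n)^*\omega_{FS}=\omega+d^{-n}\,i\partial\bar\partial(u\circ\ell^n)\longrightarrow\omega. \tag{$*$}$$

Let $\Gamma$ be the group of complex affine isometries $\gamma$ with $\psi\gamma=\psi$. Suppose that $z,z'$ lie over the same regular value of $\psi$. There is a unique germ of biholomorphism $\gamma$ with $\gamma(z)=z'$ and $\psi\gamma=\psi$. It preserves the left side of $(*)$, so it preserves $\omega$. A local isometry of Euclidean space is affine, and the identity $\psi\gamma=\psi$ extends to $V$ by analytic continuation. Hence $\Gamma$ acts simply transitively on each regular fibre of $\psi$.

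Since $\Psi$ is finite, the lattice of $T$ has finite index in $\Gamma$. So $\Lambda$ is a lattice and $G$ is finite. The map $V/\Gamma\to\mathbf P^2$ is finite of degree one with smooth target, so it is an isomorphism.

Finally, for $\gamma\in\Gamma$ the map $\ell\gamma\ell^{-1}$ is an isometry, and
$$\psi\ell\gamma\ell^{-1}=f\psi\gamma\ell^{-1}=f\psi\ell^{-1}=\psi.\qquad\square$$

From now on we take $T=V/\Lambda$, and $\Psi$, $L$ denote the induced maps. The group $\Gamma$ acts on $T$, and elements with the same linear part act in the same way. A *lift* of $f^n$ is an affine map $\ell'$ with $f^n\psi=\psi\ell'$. If $\ell'$ is a lift, so is $\gamma\ell'$ for every $\gamma\in\Gamma$.

A *reflection* is an element of $\Gamma$ whose fixed set is an affine line, called its *mirror*.

**Lemma 2.** *$\Gamma$ contains a reflection of order two, and $G$ acts irreducibly on $V$.*

*Proof.* Since $\psi$ is the quotient by $\Gamma$, its ramification curves are the mirrors. The ramification index along a mirror is the order of the cyclic group fixing it pointwise. The mirrors over an irreducible branch curve $D_j\subset\mathbf P^2$ form one $\Gamma$-orbit, so they have the same index $m_j$. The Hurwitz formula reads
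$$0\equiv K_T\equiv\Psi^*\Big(K_{\mathbf P^2}+\sum_j\frac{m_j-1}{m_j}D_j\Big),\qquad\text{so}\qquad\sum_j\frac{m_j-1}{m_j}\deg D_j=3.$$
If every $m_j$ were odd, multiplying the last equation by $\prod m_j$ would make the left side even and the right side odd. So some $m_j$ is even, and there is a reflection of order two. Let $M$ be its mirror.

Suppose that $G$ preserves a line. Then it also preserves the orthogonal line. These two lines must be the eigenlines of the linear part of our reflection, so one of them is parallel to $M$. Hence all the lines $\gamma M$, $\gamma\in\Gamma$, are parallel. Choose a line $M'$ parallel to $M$ outside this countable family.

The image of $M$ in $T$ is a ramification curve of $\Psi$, so it is compact. The image of $M'$ is a translate of it. Thus $\psi(M)$ and $\psi(M')$ are disjoint algebraic curves in $\mathbf P^2$, contradicting Bézout's theorem. $\square$

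Call two reflections an *orthogonal pair* if they have the same order and their mirrors are orthogonal. We prove (1) when $\Gamma$ contains an orthogonal pair, and (2) when it does not.

## 3. An orthogonal pair gives a square map

Let $r_1,r_2$ be an orthogonal pair of order $m$, and put $\zeta=e^{2\pi i/m}$. After replacing them by powers, we can choose linear coordinates $(x,y)$ in which their linear parts are
$$\rho_1=\operatorname{diag}(\zeta,1),\qquad\rho_2=\operatorname{diag}(1,\zeta).$$

**The lattice.** Put $\Omega=\{x:(x,0)\in\Lambda\}$. This discrete group contains $(1-\zeta)x$ for every $(x,y)\in\Lambda$, so it is a lattice in $\mathbf C$. Also $\zeta\Omega=\Omega$.

By irreducibility, some $B\in G$ has $B(1,0)=(\alpha,\beta)$ with $\beta\ne0$. For $x\in\Omega$ we get
$$(1-\rho_2)B(x,0)=\big(0,(1-\zeta)\beta x\big)\in\Lambda.$$
So after rescaling $y$ we have $\Omega\times\Omega\subset\Lambda$.

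**The origin.** Since $A$ normalizes the finite group $G$, some power $A^k$ commutes with $G$. By Schur's lemma, $A^k$ is scalar. For $\gamma\in\Gamma$, the elements $\ell^k\gamma\ell^{-k}$ and $\gamma$ of $\Gamma$ have the same linear part. Hence $L^k$ commutes with the action of $\Gamma$ on $T$, and it maps the set
$$P=\{p\in T:\ r_1p=r_2p=p\}$$
into itself. This set is nonempty because the two mirrors meet. It is finite because $r_1r_2$ has linear part $\zeta I\neq I$.

So some point of $P$ is fixed by $L^n$, where $n$ is a multiple of $k$. Move the origin of $V$ to a point above it. Then $r_1(0)$, $r_2(0)$ and $\ell^n(0)$ lie in $\Lambda$. Writing $A^n=aI$, we obtain
$$\rho_1,\rho_2\in\Gamma,\qquad f^n(\psi(z))=\psi(az),\qquad a\Omega\subset\Omega.$$

**The square map.** Let $\Delta$ be the group of maps $x\mapsto\zeta^jx+c$ with $c\in\Omega$. The curve $\mathbf C/\Delta$ is a ramified quotient of the elliptic curve $\mathbf C/\Omega$, so it is $\mathbf P^1$. The map $x\mapsto ax$ induces on it a Lattès map $g$ of degree $|a|^2=d^n$.

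Since $\Delta\times\Delta\subset\Gamma$, the map $\psi$ factors through a surjective holomorphic map
$$\pi:\mathbf C/\Delta\times\mathbf C/\Delta=\mathbf P^1\times\mathbf P^1\longrightarrow\mathbf P^2.$$
The identity $f^n(\psi(z))=\psi(az)$ becomes $f^n\circ\pi=\pi\circ(g,g)$. This proves (1).

## 4. No orthogonal pair gives a cubic web

Now assume that $\Gamma$ contains no orthogonal pair.

**Reflections of order two.** Let $s,t$ be any two reflections of order two with different linear parts. Their mirrors are not parallel, so they meet. Take the intersection point as origin.

Then $st$ is a nontrivial element of $SU(2)$. Let $\tau\in[-2,2)$ be its trace. Since $st$ preserves $\Lambda$, its characteristic polynomial as a real linear map, $(X^2-\tau X+1)^2$, has integer coefficients. So $2\tau$ and $\tau^2$ are integers, and hence so is $\tau$. Thus $st$ has order $2$, $3$, $4$ or $6$.

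If the order were even, a power of $st$ would be $-I$, the only involution in $SU(2)$. Then $s$ and $-s$ would be an orthogonal pair. Therefore
$$st\text{ has order }3,\qquad\operatorname{tr}(st)=-1. \tag{$**$}$$

Such $s,t$ exist. Indeed, Lemma 2 gives $s$, and irreducibility gives a conjugate $t$ whose mirror is not parallel to that of $s$. Fix them, with the origin as above. They generate a linear group $W\cong S_3$ inside $\Gamma$. Being nonabelian, $W$ acts irreducibly on $V$.

The sum $s+t+sts$ of the three transpositions commutes with $W$ and has trace zero, so it is zero. If a reflection of order two had a linear part $\sigma$ different from these three, then $(**)$, applied to each of the three pairs, would give
$$0=\operatorname{tr}\big(\sigma(s+t+sts)\big)=-3.$$
So the linear parts of the reflections of order two are exactly the transpositions of $W$.

**There are no other reflections.** Conjugation by $\ell$, or by an element of $\Gamma$, takes reflections of order two to reflections of order two. So $A$ and $G$ normalize $W$. Every automorphism of $S_3$ is inner, so Schur's lemma gives
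$$A\in\mathbf C^*W,\qquad G\subset\mathbf C^*W.$$

Let $r$ be any reflection, with linear part $\lambda w$, where $\lambda\in\mathbf C^*$ and $w\in W$. This linear part is not scalar, so $w\ne1$. If $w$ were a 3-cycle, then $s$ would exchange its two orthogonal eigenlines, and $r$, $srs$ would be an orthogonal pair. So $w$ is a transposition. One of the eigenvalues $\pm\lambda$ of $\lambda w$ equals $1$, so $r$ has order two.

**A subgroup containing all the reflections.** The group $S_3$ has only one irreducible representation of dimension two. So we may write
$$V=\{(x_1,x_2,x_3)\in\mathbf C^3:\ x_1+x_2+x_3=0\},$$
with $W$ permuting the coordinates. Put $\Omega=\{c:c(e_i-e_j)\in\Lambda\}$, which does not depend on the pair $i\ne j$. This discrete group contains $x_1-x_2$ for every $x\in\Lambda$, since $x-(1\,2)x=(x_1-x_2)(e_1-e_2)$. So it is a lattice in $\mathbf C$. The vectors $c(e_i-e_j)$ with $c\in\Omega$ generate $V\cap\Omega^3$, and hence
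$$\Gamma'=(V\cap\Omega^3)\rtimes W$$
is a subgroup of $\Gamma$.

Every reflection has the form $z\mapsto wz+v$, where $w=(i\,j)$ is a transposition. Here $v\in\Lambda$, because $w\in\Gamma$. Also $v$ is a multiple of $e_i-e_j$, because $v=z-wz$ for a fixed point $z$. So every reflection lies in $\Gamma'$.

**The cubic.** Embed $E=\mathbf C/\Omega$ as a smooth cubic $C\subset\check{\mathbf P}^2$ by $\eta=[\wp:\wp':1]$. The quotient $V/\Gamma'$ is the space of unordered triples of points of $E$ with sum zero. By the group law, these triples are the intersections of $C$ with the lines of $\check{\mathbf P}^2$. Those lines are the points of $\mathbf P^2$, so $V/\Gamma'\cong\mathbf P^2$.

Let $\psi':V\to\mathbf P^2$ be this quotient map. It sends $\{x_1=c\}$ onto the set of lines of $\check{\mathbf P}^2$ through $\eta(c)$. This set is the line of $\mathbf P^2$ represented by $\eta(c)\in C$.

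Since $\Gamma'\subset\Gamma$, we have $\psi=h\psi'$ for a finite holomorphic map $h:\mathbf P^2\to\mathbf P^2$. The two groups have the same reflections, so $\psi$ and $\psi'$ have the same ramification divisor. Hence the ramification divisor of $h$ is zero. Its degree is $3(e-1)$, where $e$ is the algebraic degree of $h$. So $h$ is a projective transformation. The sets $\psi(\{x_1=c\})$ are therefore exactly the lines of the web of a smooth cubic.

Finally, since $A\in\mathbf C^*W$, the map $f$ has a lift of the form $z\mapsto az+b$. Hence
$$f\big(\psi(\{x_1=c\})\big)=\psi(\{x_1=ac+b_1\}).$$
So $f$ preserves the web. This proves (2) and completes the proof of the Theorem. $\blacksquare$

*Remark.* The usual convention $d\ge2$ loses nothing. If $d=1$, then $\Psi$ is still finite and $L$ preserves the ample line bundle $\Psi^*\mathcal O(1)$, so $L$ has finite order. An iterate of $f$ is then the identity, which preserves every web.

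## 5. Complement: the exponent

**Proposition.** *If $\Gamma$ contains an orthogonal pair, then (1) holds with $n\le3$.*

*Proof.* Keep the coordinates and the notation $\Omega$, $P$, $\rho_i$, $\zeta$ of §3.

By irreducibility, $G$ acts on the projective line $\mathbf P(V)$ through a noncyclic finite group. By the Riemann–Hurwitz formula, $\mathbf P(V)\to\mathbf P(V)/G\cong\mathbf P^1$ then has exactly three branch points. The map $A$ induces a Möbius transformation of the quotient which permutes them, so this transformation has order $k\le3$. Thus $A^k\in\mathbf C^*G$, and $f^k$ has a lift
$$\ell'(z)=az+b,\qquad|a|^2=d^k.$$
The induced map $L'$ of $T$ commutes with $\Gamma$. If $L'^{\,j}$ fixes a point of $P$, the argument of §3 proves (1) with $n=jk$.

Let $\Omega_{\mathbf Q}$ be the rational span of $\Omega$, and put $K=\{\lambda\in\mathbf C:\lambda\Omega_{\mathbf Q}\subset\Omega_{\mathbf Q}\}$. This field is $\mathbf Q$ or imaginary quadratic. The rational span of $\Lambda$ is $\Omega_{\mathbf Q}\times\Omega_{\mathbf Q}$, so $A$ and the elements of $G$ have entries in $K$.

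*Suppose $K$ is imaginary quadratic.* Put the origin where the mirrors of $r_1$ and $r_2$ meet. The commutator $\ell'\rho_i\ell'^{-1}\rho_i^{-1}\in\Gamma$ is the translation by $(1-\rho_i)b$. Hence $b_1,b_2\in\Omega_{\mathbf Q}$. After adding a lattice vector to $b$, we may assume that both are nonzero. Then $b_2/b_1\in K$, because $\Omega_{\mathbf Q}$ has dimension one over $K$.

Rescale $y$ by this ratio so that $b_1=b_2$. The group $\Omega'=\{c:(c,0),(0,c)\in\Lambda\}$ is a lattice, is stable under $\zeta$ and $a$, and contains $(1-\zeta)b_1$. Define $\Delta$ using $\Omega'$. Then $x\mapsto ax+b_1$ descends to a Lattès map $g$ of $\mathbf C/\Delta$, and the last step of §3 gives $n=k$.

*Suppose $K=\mathbf Q$.* Then $\zeta=-1$ and $a\in\mathbf Z$. The finite irreducible group $G\subset GL_2(\mathbf Q)$ contains $\rho_1$ and $\rho_2$, so it is dihedral of order $8$ or $12$.

If $|G|=12$, let $\rho\in G$ be a rotation of order six. Since $1-\rho=\rho^{-1}$, the corresponding automorphism of $T$ has exactly one fixed point. This point is fixed by $L'$. It is also fixed by $\Gamma$, because $\langle\rho\rangle$ is normal in $G$. So $n=k$ works.

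If $|G|=8$, note that any two points of $P$ differ by a 2-torsion point. If $a$ is even, $L'$ is therefore constant on $P$, and $n=k$ works. If $a$ is odd, $L'$ acts on $P$ as a translation by a 2-torsion point, and $n=2k$ works.

It remains to see that $k=1$ in this last case. The rational matrix $A$ normalizes the symmetry group $G$ of a square, and $|\det A|=d$. So, after multiplication by an element of $G$, it is $\sqrt d$ times a rotation through $0$ or $\pi/4$. The second possibility has trace $\sqrt{2d}$, which is irrational because $d^k=a^2$ is odd. Hence $A\in\mathbf C^*G$ and $k=1$. $\square$
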